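\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\Sq}{S_q^{2\ell+1}}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title{A short proof of the Pal--Sundar theorem on the equivariant
spectral triple for the odd dimensional quantum spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pal and Sundar showed that the $SU_q(\ell+1)$-equivariant spectral triple
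on the quantum sphere $\Sq$ is regular and has simple dimension spectrum
$\{1,\ldots,2\ell+1\}$. We give a proof in which no Clebsch--Gordan
coefficient is evaluated and the representation is never approximated.
In the model of the $L_2$ space provided by the formula for the Haar state,
the normalized monomials in the generators are the columns of a product of
$\ell$ $q$-exponentials. This product is an invertible element of an algebra
of asymptotically translation invariant matrices. Orthonormalizing degree by
degree gives a unitary in the same algebra which diagonalizes the Dirac
operator, and the theorem follows.
\end{abstract}

\noindent{\bf AMS Subject Classification No.:} 58B34, 46L87, 19K33

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A $C^*$-algebra records only the topology of a noncommutative space.
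Connes describes its geometry by adding a Dirac operator.

\begin{dfn}
An (odd) \textbf{spectral triple} $(\cA,\cH,D)$ consists of a unital
$*$-algebra $\cA$ of bounded operators on a Hilbert space $\cH$ and a
self-adjoint operator $D$ with compact resolvent, such that each $a\in\cA$
preserves $\Dom D$ and $[D,a]$ is bounded.
\end{dfn}

Such a triple defines an index map on $K$-theory, which the theorem of Connes
and Moscovici \cite{CM} expresses through residues of zeta functions.
Three things must be supplied before that theorem is used in an example:
a dense subalgebra stable under holomorphic functional calculus, regularity
of the triple over this subalgebra, and meromorphic continuation of the zeta
functions.

Connes \cite{Co} supplied them for the triple on $SU_q(2)$ found by
Chakraborty and Pal \cite{CP1}. The latter authors went on to construct an
$SU_q(\ell+1)$-equivariant triple on the $L_2$ space of each
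Vaksman--Soibelman sphere $\Sq$ \cite{CP2}. Pal and Sundar \cite{PS} proved
that it is regular, with simple dimension spectrum $\{1,\ldots,2\ell+1\}$.
They work in the Gelfand--Tsetlin basis, where the Dirac operator is diagonal
and the generators are complicated. They treat a torus equivariant triple
first, then the case $q=0$, and reach $q\neq0$ by a long analysis of
Clebsch--Gordan coefficients, which sharpens an approximation due to
D'Andrea \cite{DA}. For $\ell=1$ this kind of approximation is studied
further in \cite{CP3}. Chakraborty and Sundar \cite{CS} later found a heat
kernel criterion that is stable under quantum double suspension. Repeated
suspension of the circle, however, yields the $(\ell+1)$-summable torus
equivariant triple, and not the one considered here.

The purpose of this article is to give a short proof of the theorem of Pal
and Sundar. We start from a basis in which the generators, rather than the
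Dirac operator, are simple. The formula for the Haar state realizes the
$L_2$ space on the lattice $\N^\ell\times\Z\times\N^\ell$, with the generators
acting exactly as weighted shifts. Our main observation is that the
normalized monomials are then the columns of the matrix
\[
 W=\exp_q(X_\ell)\cdots\exp_q(X_1),
\]
where the $X_j$ are weighted shifts of norm at most $q$. The eigenspaces of
the Dirac operator arise from the monomials by orthogonalization, degree by
degree. So it suffices to have an algebra of matrices that has good zeta
functions and is stable under holomorphic functional calculus and under
orthogonalization. The resulting eigenvectors never have to be computed.

The article is arranged as follows. Section~2 fixes terminology. Section~3
introduces such an algebra $\sB$ and does not involve $q$. The algebra is
modelled on the smooth Toeplitz algebras of \cite{Co,PS}, but it is defined by
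commutator conditions, which makes topological tensor products and extension
theorems unnecessary. In section~4 we recall the decomposition into spherical
harmonics, the standard faithful representation and the Haar state, which are
all that we quote about the sphere. We then prove the main result,
theorem~\ref{main}. Corollary~\ref{theirs} gives the statement for the smooth
algebra exactly as it is defined in \cite{PS}. The one computation that is
needed occupies the last subsection.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Regular spectral triples}

The following notions come from \cite{CM}. Given a spectral triple
$(\cA,\cH,D)$, put $\delta(T)=[|D|,T]$ for those bounded $T$ that preserve
$\Dom D$ and for which this commutator is bounded.

\begin{dfn}
The triple is \textbf{regular} if $a$ and $[D,a]$ lie in the domain of every
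power of $\delta$, for all $a\in\cA$. Suppose in addition that for each $b$
in the algebra generated by all $\delta^n(a)$ and $\delta^n([D,a])$,
$n\geq0$, the function
\[
 \zeta_b(s)=\Tr(b|D|^{-s})
\]
is defined for large $\operatorname{Re}s$ and extends meromorphically to
$\mathbb C$. The set of all poles of these functions is the
\textbf{dimension spectrum}. It is \textbf{simple} if every pole has order
one.
\end{dfn}

Our Dirac operators have a one dimensional kernel, on which we let the sign
be $1$ and $|D|^{-s}$ be $0$. Making $D$ invertible by adding the kernel
projection would change the zeta functions only by entire functions.

\subsection{The $q$-binomial theorem}

Fix $0<q<1$ and write $[n]!=\prod_{i=1}^n(1-q^{2i})$. For $|y|<1$ and
$a\in\N=\{0,1,\ldots\}$ one has (\cite[section~1.3]{GR})
\begin{align}
 \sum_{n\geq0}\frac{[n+a]!}{[n]!\,[a]!}\,y^n
   &=\prod_{i=0}^{a}\frac1{1-q^{2i}y},\label{qbin}\\
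 \exp_q(y):=\sum_{n\geq0}\frac{y^n}{[n]!}
   &=\prod_{i=0}^{\infty}\frac1{1-q^{2i}y}.\label{qexp}
\end{align}
In particular $\exp_q$ is holomorphic and has no zeros in the open unit disc.

\paragraph{Notations.}
Let $\ell\geq1$ and $d=2\ell+1$. The symbol $|\cdot|$ denotes the
$\ell_1$-norm of an integer vector, and $\epsilon_i$ the $i$th unit vector.
Put
\[
 \Lambda=\N^\ell\times\Z\times\N^\ell,\qquad \cH=\ell_2(\Lambda).
\]
Points of $\Lambda$ are written $\gamma=(\alpha,m,\beta)$, and $(e_\gamma)$ is
the standard basis of $\cH$. The entries of an operator are
$T(\gamma',\gamma)=\langle e_{\gamma'},Te_\gamma\rangle$, read as $0$ if an
index lies outside $\Lambda$.

A \emph{direction} is one of the vectors
$\epsilon_1,\ldots,\epsilon_d,-\epsilon_{\ell+1}$. For a direction $v$, let
$S_v$ be the isometry $e_\gamma\mapsto e_{\gamma+v}$, and let
$v(\gamma)=\max(v\cdot\gamma,0)$. Then
\begin{equation}\label{dir}
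 |\gamma|=\sum_v v(\gamma),\qquad\text{and}\qquad
 |\gamma+v|=|\gamma|+1\ \text{ whenever }v(\gamma)>0.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A spectral triple on the lattice}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $D=FN$ is the diagonal operator on $\cH$ used in \cite{PS}:
\[
 Ne_\gamma=|\gamma|e_\gamma,\qquad
 Fe_\gamma=\begin{cases} e_\gamma&\text{if $m\geq0$ and $\beta=0$},\\
                        -e_\gamma&\text{otherwise.}\end{cases}
\]
Thus $\delta=[N,\cdot\,]$.

\subsection{The algebra $\sB$}

For a bounded operator $T$, a direction $v$ and $r\in\N$, put
\[
 \|T\|_r=\sum_{w\in\Z^d}(1+|w|)^r\sup_\gamma|T(\gamma+w,\gamma)|,\qquad
 \|T\|_{v,r}=\sup_{\gamma',\gamma}\,(1+v(\gamma))^r|T(\gamma',\gamma)|.
\]
Let $\cR$ consist of the $T$ with $\|T\|_r<\infty$ for all $r$, and $\cI_v$ of
the $T\in\cR$ with $\|T\|_{v,r}<\infty$ for all $r$. So $T\in\cR$ means that
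the entries decrease rapidly in $|\gamma'-\gamma|$, and $T\in\cI_v$ that they
decrease rapidly in $|\gamma'-\gamma|+v(\gamma)$. Matrix multiplication and
the inequality $|v(\gamma+w)-v(\gamma)|\leq|w|$ give
\begin{equation}\label{norms}
\begin{gathered}
 \|T\|\leq\|T\|_r=\|T^*\|_r,\qquad \|AB\|_r\leq\|A\|_r\|B\|_r,\\
 \|ATB\|_{v,r}\leq\|A\|_0\|T\|_{v,r}\|B\|_r,\qquad
 \|T^*\|_{v,r}\leq2^r(\|T\|_{v,r}+\|T\|_r).
\end{gathered}
\end{equation}
Hence $\cR$ is a $*$-algebra and each $\cI_v$ is a $*$-ideal in it.

\begin{dfn}
Let
\[
 \sB=\{T\in\cR:\ [S_v,T]\in\cI_v\text{ for every direction }v\},
\]
with the norms $p_r(T)=\|T\|_r+\sum_v\|[S_v,T]\|_{v,r}$.
\end{dfn}

Reading off the entries of $[S_v,T]$, we see that each $T\in\sB$ satisfies
\begin{equation}\label{transl}
 |T(\gamma'+v,\gamma+v)-T(\gamma',\gamma)|\leq p_r(T)\,(1+v(\gamma))^{-r}.
\end{equation}

The next lemma is standard; see \cite{GK} for a general account of the method.

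\begin{lemma}\label{inverse}
Let $(T_i)$ be a family of invertible operators, bounded in each norm
$\|\cdot\|_r$, with $\sup_i\|T_i^{-1}\|<\infty$. Then $(T_i^{-1})$ is bounded
in each norm $\|\cdot\|_r$.
\end{lemma}

\begin{proof}
For $t\in\mathbb R^d$ let $u_te_\gamma=e^{it\cdot\gamma}e_\gamma$ and
$T(t)=u_tTu_t^*$. The $w$th Fourier coefficient of $T(\cdot)$ is the $w$th
diagonal of $T$, whose norm is $\sup_\gamma|T(\gamma+w,\gamma)|$. So if
$T\in\cR$, then $T(\cdot)$ is smooth in norm and its derivatives of order at
most $r$ are bounded by $\|T\|_r$. Conversely, if $T(\cdot)$ is smooth,
integration by parts bounds $\|T\|_r$ in terms of the derivatives of order at
most $r+d+1$. Finally $T^{-1}(t)=T(t)^{-1}$, and each derivative of this
function is a fixed noncommutative polynomial in $T(t)^{-1}$ and the
derivatives of $T(t)$.
\end{proof}

\begin{prop}\label{calculus}
The space $\sB$ is a unital Fr\'echet $*$-algebra, stable under the
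holomorphic functional calculus of bounded operators on $\cH$.
\end{prop}

\begin{proof}
By \eqref{norms} and the Leibniz rule, the $p_r$ are submultiplicative.
They dominate the operator norm and are lower semicontinuous for it, so $\sB$
is complete. Since $1-S_vS_v^*\in\cI_v$, the identity
\[
 [S_v,T^*]^*=S_v^*[S_v,T]S_v^*-S_v^*T(1-S_vS_v^*)
\]
shows that the adjoint maps $\sB$ continuously to itself.

Let $T\in\sB$ and $R_\lambda=(\lambda-T)^{-1}$, with $\lambda$ in a compact
set disjoint from the spectrum of $T$. By lemma~\ref{inverse} and the
identity $[S_v,R_\lambda]=R_\lambda[S_v,T]R_\lambda$, the family $(R_\lambda)$
is bounded in $\sB$. By the resolvent identity it is then continuous in
$\sB$, so Cauchy integrals converge in $\sB$.
\end{proof}

\begin{remark}\label{examples}
The $S_v$ commute with one another, so they belong to $\sB$. So does any
diagonal operator $e_\gamma\mapsto f(\gamma_i)e_\gamma$ that depends on a
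single coordinate, provided $f(n+1)-f(n)$ decreases rapidly as
$|n|\to\infty$. Examples are $f(n)=q^{|n|}$, $f(n)=\sqrt{1-q^{2|n|+2}}$, and
the indicator functions of $\{0\}$ and of $\N$. In particular $F\in\sB$,
because $(1+F)/2$ is a product of such operators.
\end{remark}

\subsection{Regularity and the dimension spectrum}

\begin{lemma}\label{deriv}
If $T\in\sB$, then $T\in\Dom\delta$ and $\delta(T)\in\sB$. If moreover
$[F,T]$ is compact, then $[D,T]\in\sB$.
\end{lemma}

\begin{proof}
Multiplication of the entries by $|\gamma'|-|\gamma|$ preserves $\cR$ and
each $\cI_v$. As the $e_\gamma$ span a core for $N$, we get
$\cR\subseteq\Dom\delta$, and this multiplication is $\delta$. By
\eqref{dir}, $\delta(S_v)-S_v\in\cI_v$. Therefore
\[
 [S_v,\delta(T)]=\delta([S_v,T])-[S_v,T]-[\delta(S_v)-S_v,T]\in\cI_v,
\]
which proves the first claim.

Suppose that the element $C=[F,T]$ of $\sB$ is compact. Then
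$C(\gamma'+nv,\gamma+nv)\to0$ as $n\to\infty$. Summing \eqref{transl} along
this ray gives, for $v(\gamma)>0$ and $r\geq1$,
\[
 |C(\gamma',\gamma)|\leq p_{r+1}(C)\sum_{n\geq0}(1+v(\gamma)+n)^{-r-1}
 \leq p_{r+1}(C)\,v(\gamma)^{-r}.
\]
This holds for every direction, so by \eqref{dir} the entries of $C$ decrease
rapidly in $|\gamma'-\gamma|+|\gamma|$. The same is then true of $CN$. Thus
$CN\in\bigcap_v\cI_v\subseteq\sB$, and $[D,T]=F\delta(T)+CN\in\sB$.
\end{proof}

We obtain the zeta functions from the heat trace by the usual Mellin
transform, as is done in \cite{CS}.

\begin{lemma}\label{zeta}
For $T\in\sB$, the function $\Tr(TN^{-s})$, $\operatorname{Re}s>d$, extends
meromorphically to $\mathbb C$. Its poles are simple and lie in
$\{1,\ldots,d\}$.
\end{lemma}

\begin{proof}
Let $f(\gamma)=T(\gamma,\gamma)$. For $x=(\alpha,m,\beta)\in\N^d$ put
$f_+(x)=f(x)$ and $f_-(x)=f(\alpha,-1-m,\beta)$, and extend $f_\pm$ by zero to
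$\Z^d$. Write $\nabla_ig(x)=g(x)-g(x-\epsilon_i)$ and
$g_\pm=\nabla_1\cdots\nabla_df_\pm$. These functions are supported in $\N^d$.
By \eqref{transl}, $\nabla_if_\pm$ decreases rapidly in $x_i$, uniformly in
the other coordinates. The remaining differences preserve this property.
Since $i$ is arbitrary, $g_\pm$ decreases rapidly in $|x|$. Now for $t>0$,
\[
 (1-e^{-t})^d\,\Tr(Te^{-tN})
   =\sum_{x\in\N^d}\bigl(g_+(x)+e^{-t}g_-(x)\bigr)e^{-t|x|},
\]
and the right side is smooth on $[0,\infty)$.

Put $\theta(t)=\Tr(Te^{-tN})-f(0)$. Then $\theta$ decays exponentially at
infinity, and $t^d\theta(t)$ is smooth on $[0,\infty)$, say with Taylor
coefficients $c_j$ at $0$. For every $J$, Taylor's formula gives
\[
 \Gamma(s)\Tr(TN^{-s})=\int_0^\infty t^{s-1}\theta(t)\,dt
   =\sum_{j<J}\frac{c_j}{s-d+j}+\varphi_J(s),
\]
with $\varphi_J$ holomorphic for $\operatorname{Re}s>d-J$. Division by
$\Gamma(s)$ removes the poles at $0,-1,-2,\ldots$.
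\end{proof}

\begin{prop}\label{model}
Let $\cA$ be a $*$-subalgebra of $\sB$ containing $1$, such that $[F,a]$ is
compact for all $a\in\cA$. Then $(\cA,\cH,D)$ is a regular spectral triple,
and its dimension spectrum is simple and equal to $\{1,\ldots,2\ell+1\}$.
\end{prop}

\begin{proof}
By lemma~\ref{deriv}, all $\delta^n(a)$ and $\delta^n([D,a])$ exist and lie in
$\sB$. In view of lemma~\ref{zeta}, it remains to see that each of
$1,\ldots,2\ell+1$ occurs as a pole. As in \cite{PS}, the identity operator
suffices. The eigenvalue $n\geq1$ of $N$ has multiplicity
\[
 \binom{n+2\ell}{2\ell}+\binom{n+2\ell-1}{2\ell}
 =\frac{2(n+\ell)}{(2\ell)!}\prod_{i=1}^{2\ell-1}(n+i)
 =\sum_{j=0}^{2\ell}a_jn^j,
\]
where every $a_j$ is positive. Hence $\Tr N^{-s}=\sum_ja_j\zeta(s-j)$, with
$\zeta$ the Riemann zeta function, has residue $a_j\neq0$ at $j+1$.
\end{proof}

\subsection{Orthonormalization in $\sB$}

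Let $P_n$ be the projection onto the span of $\{e_\gamma:|\gamma|=n\}$, and
let $E_n=P_0+\cdots+P_n$. The next proposition is a block $QR$ factorization.
The principle that such factorizations inherit off-diagonal decay is known
(see \cite{KSW}). Here the commutator conditions have to be inherited as
well.

\begin{prop}\label{QR}
Let $W\in\sB$ be invertible. There is a unitary $U\in\sB$ with
$UE_n\cH=WE_n\cH$ for all $n$. It commutes with every diagonal projection
that commutes with $W$.
\end{prop}

\begin{proof}
Put $G=W^*W$ and $G_n=E_nGE_n+1-E_n$. Choose $0<c\leq1$ with
$c\leq G\leq c^{-1}$. Then $c\leq G_n\leq c^{-1}$, so by lemma~\ref{inverse}
the family $(G_n^{-1})$ is bounded in each $\|\cdot\|_r$. Consequently
\[
 Ke_\gamma=G_{|\gamma|}^{-1}e_\gamma
\]
defines an element $K$ of $\cR$.

We claim that $K\in\sB$. Fix a direction $v$, and write $S=S_v$ and
$\Delta_n=E_{n+1}S-SE_n$. By \eqref{dir}, $\Delta_ne_\gamma=0$ when
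$v(\gamma)>0$, so $\|\Delta_n\|_{v,r}\leq1$. The identities
\begin{align*}
 G_{n+1}S-SG_n&=E_{n+1}G\Delta_n+E_{n+1}[G,S]E_n+\Delta_nGE_n-\Delta_n,\\
 SG_n^{-1}-G_{n+1}^{-1}S&=G_{n+1}^{-1}(G_{n+1}S-SG_n)G_n^{-1},
\end{align*}
together with \eqref{norms}, bound $\|SG_n^{-1}-G_{n+1}^{-1}S\|_{v,r}$
uniformly in $n$. If $v(\gamma)>0$ and $|\gamma|=n$, then
$[S,K]e_\gamma=(SG_n^{-1}-G_{n+1}^{-1}S)e_\gamma$. Hence $[S,K]\in\cI_v$, as
claimed.

Let $V=WK\in\sB$. Since $G_n$ commutes with $E_n$, we have $KP_n=E_nKP_n$ and
$E_nGKP_n=P_n$. For $j\leq n$ it follows that
\[
 P_jV^*VP_n=(KP_j)^*E_nGKP_n=(KP_j)^*P_n=
 \begin{cases}0&\text{if }j<n,\\ P_nG_n^{-1}P_n&\text{if }j=n.\end{cases}
\]
So $V^*V$ commutes with every $P_n$, and $V^*V\geq c$. By
proposition~\ref{calculus}, the isometry $U=V(V^*V)^{-1/2}$ belongs to $\sB$.
It maps $E_n\cH$ into $WE_n\cH$, and therefore onto it, as the dimensions are
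finite and equal. These spaces have dense union, so $U$ is unitary.
A diagonal projection commuting with $W$ commutes with $G$, $G_n$, $K$ and
$V$, and hence with $U$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $SU_q(\ell+1)$-equivariant spectral triple}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The spectral triple}

The universal $C^*$-algebra $C(\Sq)$ has generators $z_1,\ldots,z_{\ell+1}$
and relations
\begin{gather*}
 z_jz_i=qz_iz_j\quad(i<j),\qquad z_i^*z_j=qz_jz_i^*\quad(i\neq j),\\
 z_i^*z_i=z_iz_i^*+(1-q^2)\sum_{j>i}z_jz_j^*,\qquad \sum_jz_jz_j^*=1.
\end{gather*}
It embeds in $C(SU_q(\ell+1))$ by $z_j=q^{1-j}u_{1j}^*$, where $(u_{ij})$ is
the fundamental representation. Let $h$ be the restriction of the Haar
state, and $L_2(\Sq)$ its GNS space, on which $C(\Sq)$ acts by left
multiplication.

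The decomposition into spherical harmonics goes back to \cite{VS,NYM}; see
\cite[section~5]{CP2} for the present conventions. It is an orthogonal sum
$L_2(\Sq)=\bigoplus_{n,k\in\N}L_{n,k}$, where $L_{n,k}$ is spanned by one row
of matrix entries of the irreducible representation of highest weight
$(n+k,k,\ldots,k,0)$. We need only that $L_{0,0}=\mathbb C1$, the selection
rules
\begin{equation}\label{select}
 z_jL_{n,k}\subseteq L_{n,k+1}\oplus L_{n-1,k},\qquad
 z_j^*L_{n,k}\subseteq L_{n+1,k}\oplus L_{n,k-1},
\end{equation}
in which a space with a negative index is zero, and Weyl's dimension formula
\begin{equation}\label{dim}
 \dim L_{n,k}=\binom{n+\ell}{\ell}\binom{k+\ell}{\ell}
      -\binom{n+\ell-1}{\ell}\binom{k+\ell-1}{\ell}.
\end{equation}
The equivariant Dirac operator of \cite{CP2} is given by
\[
 D_{eq}|_{L_{n,k}}=\begin{cases}k&\text{if }n=0,\\
                               -(n+k)&\text{if }n>0.\end{cases}
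\]
Its sign is $F_{eq}=2\Pi-1$, where $\Pi$ is the projection onto
$\bigoplus_kL_{0,k}$.

The lattice carries a matching decomposition. With $m_\pm=\max(\pm m,0)$, put
\[
 \cH_{n,k}=\operatorname{span}\{e_{\alpha,m,\beta}:\
      |\beta|+m_-=n,\ |\alpha|+m_+=k\}.
\]
Then $D$ and $F$ act on $\cH_{n,k}$ by the same scalars as $D_{eq}$ and
$F_{eq}$ do on $L_{n,k}$. The basis vectors of $\cH_{n,k}$ correspond to the
pairs $(\beta,m_-)$, $(\alpha,m_+)$ of elements of $\N^{\ell+1}$, of norms $n$
and $k$, whose last entries are not both positive. By \eqref{dim}, therefore,
$\dim\cH_{n,k}=\dim L_{n,k}$. For $c\in\Z$ let $Q_c$ be the projection onto
$\bigoplus_{k-n=c}\cH_{n,k}$.

\subsection{Left multiplication operators}

The formulae
\begin{equation}\label{rep}
\begin{aligned}
 z_je_\gamma&=q^{\alpha_1+\cdots+\alpha_{j-1}}\sqrt{1-q^{2\alpha_j+2}}\;
        e_{\gamma+\epsilon_j}\qquad(1\leq j\leq\ell),\\
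 z_{\ell+1}e_\gamma&=q^{|\alpha|}\,e_{\gamma+\epsilon_{\ell+1}}
\end{aligned}
\end{equation}
define a multiple of the standard faithful representation of $C(\Sq)$ on
$\ell_2(\N^\ell\times\Z)$ (see \cite{HS}). We use them to regard $C(\Sq)$ as
an algebra of operators on $\cH$. By remark~\ref{examples}, every $z_j$ lies
in $\sB$.

The Vaksman--Soibelman formula for the Haar state says that
\begin{equation}\label{haar}
 h(a)=\frac{\langle\Omega,a\Omega\rangle}{\|\Omega\|^2},\quad\text{where}\quad
 \Omega=\sum_{x\in\N^\ell}q^{\rho(x)}e_{x,0,x},\quad
 \rho(x)=\sum_{j=1}^\ell(\ell+1-j)x_j.
\end{equation}
The original statement in \cite{VS} has misprints. The corrected formula is
in \cite[theorem~10]{Sh}, and \cite{MK} gives an elementary proof, with the
generators numbered in the opposite order. Thus
$a\mapsto a\Omega/\|\Omega\|$ extends to an isometry $L_2(\Sq)\to\cH$ which
carries left multiplication to \eqref{rep}.

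For $\alpha\in\N^\ell$ write $z^\alpha=z_1^{\alpha_1}\cdots z_\ell^{\alpha_\ell}$.
For $\gamma=(\alpha,m,\beta)\in\Lambda$ and $\mu\in\N^{\ell+1}$ put
\[
 \xi_\gamma=z^\alpha\,z_{\ell+1}^{m_+}\,(z_{\ell+1}^*)^{m_-}\,(z^\beta)^*\,\Omega,
 \qquad
 f_\mu=\xi_{(\mu,0)}=z_1^{\mu_1}\cdots z_{\ell+1}^{\mu_{\ell+1}}\Omega.
\]

\begin{prop}\label{monomials}
\begin{enumerate}
\item There is an invertible $W\in\sB$, commuting with every $Q_c$, such that
$\xi_\gamma$ is a positive multiple of $We_\gamma$ for each
$\gamma\in\Lambda$.
\item The vectors $f_\mu$ are mutually orthogonal, and
\[
 \|f_\mu\|^2=\frac{[\mu_1]!\cdots[\mu_{\ell+1}]!}{[\,|\mu|+\ell\,]!}.
\]
\end{enumerate}
\end{prop}

We postpone the proof, a direct computation from \eqref{rep}, to
subsection~\ref{sec:W}. By part~(1) the isometry $L_2(\Sq)\to\cH$ is onto, and
we use it to identify the two spaces.

\begin{prop}\label{diag}
There is a unitary $U\in\sB$ with $U^*D_{eq}U=D$ and $U^*F_{eq}U=F$.
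\end{prop}

\begin{proof}
If $e_\gamma\in\cH_{n,k}$, then $\xi_\gamma$ is obtained from
$\Omega\in L_{0,0}$ by applying $n$ adjoints and $k$ generators. By
\eqref{select} it lies in $\bigoplus_{i\geq0}L_{n-i,k-i}$. Since $W$ is
injective, comparison of dimensions gives
\begin{equation}\label{flag}
 W\Bigl(\bigoplus_{i\geq0}\cH_{n-i,k-i}\Bigr)=\bigoplus_{i\geq0}L_{n-i,k-i}.
\end{equation}
It follows that $WE_r\cH=\bigoplus_{n+k\leq r}L_{n,k}$ and that
$L_{n,k}\subseteq Q_{k-n}\cH$. The unitary $U$ of proposition~\ref{QR}
therefore maps $P_r\cH$ onto $\bigoplus_{n+k=r}L_{n,k}$, and it commutes with
every $Q_c$. Hence
\[
 U^*L_{n,k}\subseteq P_{n+k}\cH\cap Q_{k-n}\cH=\cH_{n,k},
\]
and equality holds because the dimensions agree.
\end{proof}

The next lemma is implicit in \cite{CP2}. We include a proof so as not to
depend on the estimates made there.

\begin{lemma}\label{compact}
The commutator $[F_{eq},a]$ is compact for every $a\in C(\Sq)$.
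\end{lemma}

\begin{proof}
It is enough to show that each $[\Pi,z_j]$ is compact. By \eqref{flag} with
$n=0$, the $f_\mu$ form an orthogonal basis of $\Pi\cH$. The relations give
$z_jf_\mu=q^{\mu_1+\cdots+\mu_{j-1}}f_{\mu+\epsilon_j}$. Thus
$[\Pi,z_j]=\Pi z_j(1-\Pi)$, and by proposition~\ref{monomials}(2),
\[
 z_j\Pi z_j^*f_\mu=
  \frac{q^{2(\mu_1+\cdots+\mu_{j-1})}(1-q^{2\mu_j})}{1-q^{2|\mu|+2\ell}}\,f_\mu.
\]
Since $\sum_jz_jz_j^*=1$, we have
\[
 \sum_j[\Pi,z_j][\Pi,z_j]^*=\Pi-\sum_jz_j\Pi z_j^*.
\]
This operator vanishes on $(1-\Pi)\cH$, and its eigenvalue on $f_\mu$ is
$1-(1-q^{2|\mu|})/(1-q^{2|\mu|+2\ell})$, which tends to $0$ as
$|\mu|\to\infty$. So it is compact, and hence so is each $[\Pi,z_j]$.
\end{proof}

\subsection{The smooth function algebra}

With $C(\Sq)$ acting by \eqref{rep}, define
\[
 C^\infty(\Sq)=C(\Sq)\cap\sB.
\]

\begin{thm}\label{main}
Let $\ell\geq1$ and $0<q<1$.
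\begin{enumerate}
\item $C^\infty(\Sq)$ is a dense Fr\'echet $*$-subalgebra of $C(\Sq)$. It
contains $z_1,\ldots,z_{\ell+1}$ and is stable under holomorphic functional
calculus.
\item $(C^\infty(\Sq),L_2(\Sq),D_{eq})$ is a regular spectral triple. Its
dimension spectrum is simple and equals $\{1,2,\ldots,2\ell+1\}$.
\end{enumerate}
\end{thm}

\begin{proof}
We have seen that $z_j\in\sB$, which gives density. The intersection is
closed in $\sB$ because $p_0$ dominates the operator norm. Both $C(\Sq)$ and
$\sB$ are stable under holomorphic functional calculus. This proves (1).

With $U$ as in proposition~\ref{diag}, the triple is unitarily equivalent to
$(\cA,\cH,D)$, where $\cA=U^*C^\infty(\Sq)U$. Since $U\in\sB$, we have
$\cA\subseteq\sB$. By lemma~\ref{compact}, the commutators
$[F,U^*aU]=U^*[F_{eq},a]U$ are compact. So (2) follows from
proposition~\ref{model}.
\end{proof}

Pal and Sundar describe their smooth algebra in other coordinates, and we now
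treat it in that form. They identify $L_2(\Sq)$ with $\cH$ by labelling the
Gelfand--Tsetlin basis, with suitable signs, by $\Lambda$. Their labelling
takes $L_{n,k}$ to $\cH_{n,k}$, and so $D_{eq}$ to $D$. Let $\pi'$ be left
multiplication in these coordinates. Their algebra is
\[
 C^\infty_{\rm PS}=\pi'(C(\Sq))\cap(\cA_\ell^\infty\otimes1+\sJ),
\]
where the two summands are as follows. Call $B=B_1\otimes\cdots\otimes B_d$
\emph{elementary} if each factor is a matrix unit $|e_a\rangle\langle e_b|$ or
the $a$th power ($a\geq0$) of the shift or its adjoint. Let $\sigma(B)$ be the
sum of all the numbers $|a|$, $|b|$ that occur. Both summands consist of
series of elementary operators, with coefficients decreasing rapidly in
$\sigma(B)$. The terms allowed are:
\begin{itemize}
\item for $\cA_\ell^\infty\otimes1$, those with $j$ matrix units
($0\leq j\leq\ell$), followed by one power and then by identities;
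\item for $\sJ$, those whose first $\ell+1$ factors are matrix units.
\end{itemize}

\begin{cor}\label{theirs}
The triple $(C^\infty_{\rm PS},\cH,D)$ is regular, and its dimension spectrum
is simple and equals $\{1,\ldots,2\ell+1\}$. The same holds for
$(\cA_\ell^\infty\otimes1,\cH,D)$, which is the triple of \cite{PS} at $q=0$.
\end{cor}

\begin{proof}
An elementary $B$ has a single nonzero diagonal, at distance at most
$\sigma(B)$ from the main one, with entries $0$ or $1$. Also
$[S_v,B]e_\gamma=0$ once $v(\gamma)>\sigma(B)+1$. Hence
$p_r(B)=O((1+\sigma(B))^r)$, and the series converge in $\sB$. The projection
$(1+F)/2$ is the tensor product of the identity on $\ell_2(\N^\ell)$, the
projection of $\ell_2(\Z)$ onto $\ell_2(\N)$, and a projection of rank one.
So $[F,B]$ has finite rank for every allowed term $B$. Now apply
proposition~\ref{model}.
\end{proof}

\begin{remark}
The following comparison is not used in any proof. The Clebsch--Gordan
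analysis in \cite{PS} shows that $\pi'(z_j)-z_j\in\sJ$. Its role there is to
put the generators in the smooth algebra. We do not reprove it, as
theorem~\ref{main}(1) takes its place. It does imply that our algebra is at
least as large as theirs. Indeed, suppose $\pi'(a)\in b\otimes1+\sJ$ with
$b\in\cA_\ell^\infty$. Then $a-b\otimes1$ lies in the norm closure of $\sJ$,
so it has the form $C\otimes1$ with $C$ compact. As $C$ commutes with the
bilateral shift, $C=0$. Hence $a=b\otimes1\in\sB$, and so
$C^\infty_{\rm PS}\subseteq\pi'(C^\infty(\Sq))$.
\end{remark}

\subsection{The operator $W$}\label{sec:W}

\begin{proof}[Proof of proposition~\ref{monomials}]
For $\alpha,x,y\in\N^\ell$, formula \eqref{rep} gives
\[
 z^\alpha e_{x,m,y}=
 \prod_{j=1}^\ell\left(q^{x_j(\alpha_{j+1}+\cdots+\alpha_\ell)}
     \sqrt{\frac{[x_j+\alpha_j]!}{[x_j]!}}\,\right)e_{x+\alpha,m,y}.
\]
The adjoint sends $e_{x+\alpha,m,y}$ to the same multiple of $e_{x,m,y}$, and
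annihilates the basis vectors not of this form. Also
$z_{\ell+1}^{m_+}(z_{\ell+1}^*)^{m_-}e_{x,0,y}=q^{|m||x|}e_{x,m,y}$. Put
\[
 t_j=t_j(\gamma)=|m|+1+\sum_{i=j+1}^{\ell}(\alpha_i+\beta_i+1),
 \qquad 0\leq j\leq\ell.
\]
Applying the factors of the monomial to $\Omega$ in turn, we find
\begin{equation}\label{xi}
 \xi_\gamma=q^{\rho(\beta)}\sum_{x\in\N^\ell}\ \prod_{j=1}^\ell
  \left(\frac{q^{x_jt_j}}{[x_j]!}\sqrt{[x_j+\alpha_j]!\,[x_j+\beta_j]!}\,\right)
  e_{\alpha+x,m,\beta+x}.
\end{equation}

(1) For $1\leq j\leq\ell$ define
\[
 X_je_\gamma=q^{t_j(\gamma)}\sqrt{(1-q^{2\alpha_j+2})(1-q^{2\beta_j+2})}\;
    e_{\alpha+\epsilon_j,m,\beta+\epsilon_j}.
\]
By remark~\ref{examples}, $X_j\in\sB$. It commutes with every $Q_c$, and
$\|X_j\|\leq q$ because $t_j\geq1$. By \eqref{qexp} and
proposition~\ref{calculus},
\[
 W=\exp_q(X_\ell)\cdots\exp_q(X_1)
  =\sum_{x\in\N^\ell}\frac{X_\ell^{x_\ell}\cdots X_1^{x_1}}{[x_1]!\cdots[x_\ell]!}
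\]
is an invertible element of $\sB$ commuting with every $Q_c$. Applying $X_i$
does not change $t_j$ for $j\geq i$, so
\[
 X_\ell^{x_\ell}\cdots X_1^{x_1}e_\gamma=\prod_{j=1}^\ell
  \left(q^{x_jt_j}\sqrt{\frac{[x_j+\alpha_j]!\,[x_j+\beta_j]!}
      {[\alpha_j]!\,[\beta_j]!}}\,\right)e_{\alpha+x,m,\beta+x}.
\]
Comparison with \eqref{xi} gives
\[
 \xi_\gamma=q^{\rho(\beta)}
   \Bigl(\prod_{j=1}^\ell[\alpha_j]!\,[\beta_j]!\Bigr)^{1/2}\,We_\gamma.
\]

(2) Take $\gamma=(\mu,0)$ in \eqref{xi}. Different $\mu$ give vectors with
disjoint supports, so the $f_\mu$ are orthogonal. By \eqref{qbin},
\[
 \|f_\mu\|^2=\prod_{j=1}^\ell\ \sum_{n\geq0}\frac{[n+\mu_j]!}{[n]!}\,q^{2nt_j}
  =\prod_{j=1}^\ell\frac{[\mu_j]!\,[t_j-1]!}{[t_j+\mu_j]!}.
\]
Here $t_j+\mu_j=t_{j-1}-1$, $t_\ell-1=\mu_{\ell+1}$ and $t_0-1=|\mu|+\ell$, so
the product telescopes to the stated value.
\end{proof}

\begin{thebibliography}{99}

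\bibitem{CP1} P.~S. Chakraborty and A. Pal, Equivariant spectral triples on
the quantum $SU(2)$ group, \emph{$K$-Theory} 28 (2003), 107--126.

\bibitem{CP2} P.~S. Chakraborty and A. Pal, Characterization of
$SU_q(\ell+1)$-equivariant spectral triples for the odd dimensional quantum
spheres, \emph{J. Reine Angew. Math.} 623 (2008), 25--42; arXiv:math/0701694.

\bibitem{CP3} P.~S. Chakraborty and A.~K. Pal, An approximate equivalence for
the GNS representation of the Haar state of $SU_q(2)$, arXiv:2203.06908.

\bibitem{CS} P.~S. Chakraborty and S. Sundar, The weak heat kernel asymptotic
expansion and the quantum double suspension, arXiv:1006.1739.

\bibitem{Co} A. Connes, Cyclic cohomology, quantum group symmetries and the
local index formula for $SU_q(2)$, \emph{J. Inst. Math. Jussieu} 3 (2004),
17--68.

\bibitem{CM} A. Connes and H. Moscovici, The local index formula in
noncommutative geometry, \emph{Geom. Funct. Anal.} 5 (1995), 174--243.

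\bibitem{DA} F. D'Andrea, \emph{Noncommutative geometry and quantum group
symmetries}, arXiv:0811.3187.

\bibitem{GR} G. Gasper and M. Rahman, \emph{Basic hypergeometric series},
2nd ed., Cambridge University Press, 2004.

\bibitem{GK} K. Gr\"ochenig and A. Klotz, Noncommutative approximation:
inverse-closed subalgebras and off-diagonal decay of matrices,
arXiv:0904.0386.

\bibitem{HS} J.~H. Hong and W. Szyma\'nski, Quantum spheres and projective
spaces as graph algebras, \emph{Comm. Math. Phys.} 232 (2002), 157--188.

\bibitem{KSW} I. Krishtal, T. Strohmer and T. Wertz, Localization of matrix
factorizations, arXiv:1305.1618.

\bibitem{MK} M.~H. Mikkelsen and J. Kaad, The Haar state on the
Vaksman--Soibelman quantum spheres, arXiv:2212.10903.

\bibitem{NYM} M. Noumi, H. Yamada and K. Mimachi, Finite dimensional
representations of the quantum group $GL_q(n;\mathbb C)$ and the zonal
spherical functions on $U_q(n-1)\backslash U_q(n)$, \emph{Japan. J. Math.} 19
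(1993), 31--80.

\bibitem{PS} A. Pal and S. Sundar, Regularity and dimension spectrum of the
equivariant spectral triple for the odd-dimensional quantum spheres,
\emph{J. Noncommut. Geom.} 4 (2010), 389--439; arXiv:0811.3810.

\bibitem{Sh} A.~J.-L. Sheu, Compact quantum groups and groupoid
$C^*$-algebras, \emph{J. Funct. Anal.} 144 (1997), 371--393.

\bibitem{VS} L.~L. Vaksman and Ya.~S. Soibelman, Algebra of functions on the
quantum group $SU(n+1)$, and odd-dimensional quantum spheres,
\emph{Leningrad Math. J.} 2 (1991), 1023--1042.

\end{thebibliography}

\end{document}
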